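\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\liek}{\mathfrak{k}}
\newcommand{\liel}{\mathfrak{l}}
\newcommand{\liep}{\mathfrak{p}}
\newcommand{\lieq}{\mathfrak{q}}
\newcommand{\lies}{\mathfrak{s}}
\newcommand{\liegl}{\mathfrak{gl}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}
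\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\rtype}{strtype}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[Base change for models of cohomologically induced modules]{Vanishing and arbitrary base change\\ for\\ arithmetic models of cohomologically induced modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hayashi and Januszewski constructed half-integral models of cohomologically induced modules from twisted $\D$-modules. These models are known to commute with flat base change and to be projective over Dedekind domains. We prove that, in the weakly good range, the higher direct images in this construction vanish over every $\ZZ[1/2]$-scheme with good residue characteristics. For classical groups this is every $\ZZ[1/2]$-scheme. Over all these bases the models are locally projective, commute with arbitrary base change and have good filtrations. They are generated by their bottom layer if the center of the group is smooth. We also prove the Vogan--Zuckerman formula for their relative Lie algebra cohomology over arbitrary $\ZZ[1/2]$-algebras.
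\end{abstract}

\maketitle

{\small\tableofcontents}

\section*{Introduction}

\subsection{Arithmetic background}

The irreducible unitary representations with nonzero relative Lie algebra cohomology are cohomologically induced (\cite{VZ}). Hayashi and Januszewski constructed models of such modules over rings as small as $\ZZ[1/2]$ (\cite{HJ}). Januszewski used them to put integral structures on spaces of cusp forms and to normalize periods (\cite{Jan}).

To study congruences with a lattice one reduces it modulo a prime, and this base change is not flat. Three questions arise. Is the reduction of the model the module which the same construction produces over the residue field? Which integral structures on the $K$-types occur in it? Can the lattice be described in terms of its minimal $K$-types? We address these questions in the weakly good range, which contains all cohomological representations.

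\subsection{Geometric models of cohomologically induced modules}\label{sec:introsetting}

Let $G$ be a reductive group scheme with an involution $\theta$ over a $\ZZ[1/2]$-scheme $S$. Let $K$ be an open and closed subgroup scheme of $G^\theta$ with $\pi_0(K)$ finite \'etale. To a relative parabolic type $x$, \cite[Theorem 4.1.7]{HJ} attaches a closed immersion $i:Y\hookrightarrow X$. Here $f:X\to S$ is a partial flag scheme of $G$, and $Y$ is a form of a $K$-orbit of $\theta$-stable parabolic subgroups. Let $\Aa$ be a $G$-equivariant tdo on $X$, and $\Mm$ a $K$-equivariant left $i^\cdot\Aa$-module, locally free of finite rank over $\OO_Y$. The model is the $(\lieg,K)$-module
\[A(\Mm)=f_\ast i_+\Mm.\]
It carries the filtration $F_\bullet$ by normal degree.

Call $s:\Spec\CC\to S$ a \emph{Cartan point} if the fiber of $(G,\theta,K)$ at $s$ is given as the complexification of a real triple in which $\theta$ is a Cartan involution. Choose a base point $\bar Q'\in Y(\CC)$ over $s$ as in \cite[Corollary 5.2.17]{HJ}. Let $M'$ be the fiber of $\Mm$ there, $u=\dim Y_s$, and $\Ll_\bullet$ the induction functor of \cite{KV}. The main theorem on these models is the following; our $S$ is called $\tilde S$ in \cite{HJ}.

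\begin{theorem}[{\cite[Corollary 5.2.25, Theorem 5.1.1]{HJ}, \cite{Hfil}}]\label{thm:HJ}\leavevmode
\begin{enumerate}
\item If $s$ is a flat Cartan point, then $s^\ast R^qf_\ast i_+\Mm\cong\Ll_{u-q}(M')$ for all $q$.
\item If $S$ is Dedekind, then each $\Gr^nA(\Mm)$ is locally free of finite rank.
\end{enumerate}
\end{theorem}

In the weakly good range, $\Ll_{u-q}(M')$ vanishes for $q>0$. Over a ring of algebraic numbers, (1) then says that $R^qf_\ast i_+\Mm$ is a torsion module, but not that it is zero. Torsion in degree one is exactly the obstruction in our first question. Outside the weakly good range it occurs at any prescribed odd prime (Example \ref{ex:torsion}). The proof of (2) shows that $\Gr^nA(\Mm)$ is coherent and torsion-free, so it is tied to bases of dimension at most one.

\subsection{Vanishing theorems}

Let $\Nn$ be the normal bundle of $Y$ in $X$. The graded pieces of $i_+\Mm$ are the vector bundles
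\[\Gg^n=\Sym^n\Nn\otimes\det\Nn\otimes\Mm\]
on $Y$. Our task is to control their cohomology in positive characteristic, for all $n$ and all parameters at once.

Over $\CC$, vanishing theorems of this type follow from Hodge theory; see Davis--Vilonen \cite{DV}, and Davis--Mason-Brown \cite{DM} for partial flag varieties. We claim no novelty in characteristic zero. In positive characteristic the closest results we know are the following. For the diagonal pair $(K\times K,K)$, the conormal bundle of $Y$ is the cotangent bundle of a partial flag variety. Vanishing theorems for it are due to Andersen--Jantzen \cite{AJ} and Kumar--Lauritzen--Thomsen \cite{KLT}, with stronger results in type A by Tange \cite{Ta} and Grantcharov \cite{Gra}. L\H{o}rincz \cite{Lo} uses good filtrations to treat homogeneous bundles on whose fiber the unipotent radical acts trivially. A general closed orbit of a symmetric subgroup is of neither kind.

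We resolve $\Sym^n\Nn$ by a Koszul complex and estimate weights. For cotangent bundles over $\CC$ this approach goes back to Hesselink \cite{He} and Broer \cite{Bro}. Estimates by a cocharacter, of the kind we use, are familiar from the work of \v{S}penko--Van den Bergh \cite{SV}. The difficulty in characteristic $p$ is that Bott's theorem fails, so that one does not know in which degrees the terms of the Koszul complex have cohomology. We avoid computing these degrees. A Weyl module with small highest weight has no extensions by the cohomology of $\Gg^n$ for $n>0$, and one with large highest weight has none by the cohomology of the last Koszul term. The two ranges turn out to be complementary. An induction on $n$ then bounds the good filtration dimension, in the sense of Friedlander--Parshall \cite{FP}, of all the complexes involved. The induction needs a good filtration on $\Sym(\lieg/\liek)$, which we obtain from theorems of Andersen--Jantzen, Brundan and van der Kallen.

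\subsection{Future directions}

\begin{description}
\item[Bad primes] We invert $3$ if $G$ has an exceptional factor, and also $5$ if it has a factor of type $E_8$. The assertion on good filtrations can fail otherwise (Example \ref{ex:G2}). We do not know whether the vanishing theorem can fail.
\item[Other orbits] Hayashi has extended the construction of models to non-closed orbits (\cite{Huni}). We do not treat them here.
\item[Cohomology] We prove that relative Lie algebra cohomology commutes with arbitrary base change only for Borel subgroups. In general, Theorem \ref{thm:VZ} turns this into a question about the Levi subgroup.
\end{description}

\subsection{Results and organization of this paper}

Section \ref{sec:bundles} proves a vanishing theorem for homogeneous vector bundles over a field, and section \ref{sec:orbits} verifies its hypotheses for closed orbits. Weak goodness is defined there in any characteristic. It is an open and closed condition on $S$. At a Cartan point it holds whenever $M'$ is weakly good in the sense of \cite{KV}. Section \ref{sec:models} contains our main result.

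\begin{theorem}[Theorem \ref{thm:main}, Proposition \ref{prop:symmetric}, Corollary \ref{cor:forms}]\label{thm:intro}
In the setting of section \ref{sec:introsetting}, assume that the residue characteristics of $S$ are good for $G$ and that $\Mm$ is weakly good.
\begin{enumerate}
\item We have $R^qf_\ast i_+\Mm=0$ for $q>0$.
\item Each $\Gr^nA(\Mm)$ is isomorphic to $(f\circ i)_\ast\Gg^n$ and is locally free of finite rank.
\item The formation of $A(\Mm)$ commutes with every base change. In particular, $s^\ast A(\Mm)\cong\Ll_u(M')$ at every Cartan point, flat or not.
\item If $S$ is affine and $K^0$ is split, each $\Gr^nA(\Mm)$ has a good filtration over $K^0$.
\item If the center of $G$ is smooth, or if $K$ and $G$ have the same rank, then $F_nA(\Mm)=F_nU(\lieg)\cdot F_0A(\Mm)$ for all $n$.
\end{enumerate}
\end{theorem}

No flatness, regularity or Noetherian hypothesis is made on $S$, and the excluded primes do not depend on $\Mm$. For the models of cohomological representations of classical groups in \cite{HJ}, including $\GL_n$ over totally real and CM fields, no additional prime has to be inverted (Corollary \ref{cor:classical}).

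Section \ref{sec:cohomology} concerns relative Lie algebra cohomology. Over Dedekind subrings of $\CC$, \cite[Variant 5.4.21]{HJ} deduces from unitarity that the standard complex has zero differential and that only $F_0$ contributes. For coefficients matching the parameter, we prove both statements over every $\ZZ[1/2]$-algebra, and we obtain the Vogan--Zuckerman formula in terms of the Levi subgroup (Theorem \ref{thm:VZ}). Appendix \ref{appendix} collects the facts on good filtrations that we use.

\section*{Notation and Convention}

We follow \cite{HJ} for tdos, twisted $\D$-modules and $(\lieg,K)$-modules over schemes. Lie algebras are denoted by German letters. We write $(-)^\vee$ for the dual and $\det$ for the top exterior power. The letter $F$ without subscript denotes an algebraically closed field. A prime $p$ is \emph{good} for a reductive group unless $p=2$ and there is a factor not of type A, or $p=3$ and there is an exceptional factor, or $p=5$ and there is a factor of type $E_8$. Characteristic zero counts as good.

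Given a cocharacter $\mu$ and a representation $E$, let $E_j$ be the subspace of $\mu$-weight $j$. Define $E_{\leq0}$, $E_{>0}$ and so on accordingly. The parabolic subgroup $P_G(-\mu)$ has Lie algebra $\lieg_{\leq0}$ and Levi subgroup $Z_G(\mu)$ (\cite[section 4.1]{Co}). For a character $\nu$ of a torus, $E[\nu]$ is the weight space.

Let $K$ be connected reductive over $F$, with a maximal torus $T$ and a positive system. We write $\rho_K$ for the half sum of the positive roots, $W(K,T)$ for the Weyl group, and $B$ for the Borel subgroup of the \emph{negative} roots. For dominant $\nu$, let $\nabla(\nu)=\ind_B^K\nu$, and let $\Delta(\nu)$ be the Weyl module of highest weight $\nu$. A \emph{good filtration} is a finite filtration with quotients of the form $\nabla(\nu)$. For a split reductive group over a ring $k$, we mean a finite filtration with quotients $\nabla(\nu)_k\otimes_kE'$, where $E'$ is a finitely generated projective $k$-module with trivial action.

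Let $D(K)$ be the full subcategory of the derived category of rational $K$-modules formed by the complexes with finite-dimensional total cohomology. Put
\[D_\nabla^{\leq d}=\{C\in D(K):\ \Ext_K^q(\Delta(\nu),C)=0\text{ for all }q>d\text{ and all dominant }\nu\}.\]
This class is closed under extensions.

\section{A vanishing theorem for homogeneous vector bundles}\label{sec:bundles}

In this section $K$ is a connected reductive group over $F$. Fix a maximal torus $T$, a cocharacter $\mu$ of $T$, and a positive system for which $\mu$ is dominant. Put $P=P_K(-\mu)\supset B$ and $I=R\ind_P^K$.

\subsection{Statement}

Let $V$ be a finite-dimensional $K$-module. Then $V_{\leq0}$ is a $P$-submodule, and we put $N=V/V_{\leq0}$. Let $\chi$ be a character of $P$.

\begin{theorem}\label{thm:bundle}
Assume the following conditions:
\begin{enumerate}
\item[(i)] $\Sym^nV$ has a good filtration for every $n$;
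\item[(ii)] $\langle\mu,w(\eta+\rho_K)\rangle\leq\langle\mu,\chi+\rho_K\rangle$ for every $w\in W(K,T)$ and every $T$-weight $\eta$ of $\wedge^\bullet V_{\leq0}\otimes\chi$.
\end{enumerate}
Then for every $n\geq0$:
\begin{enumerate}
\item $R^q\ind_P^K(\Sym^nN\otimes\chi)=0$ for $q>0$;
\item $\ind_P^K(\Sym^nN\otimes\chi)$ has a good filtration;
\item the multiplication map $\Sym^nV\otimes\ind_P^K\chi\to\ind_P^K(\Sym^nN\otimes\chi)$ is surjective.
\end{enumerate}
\end{theorem}

\subsection{Induction along the Koszul complex}

We keep the hypotheses of the theorem. Put $c=\langle\mu,\chi\rangle$ and
\[Z_j=I(\wedge^jV_{\leq0}\otimes\chi)[j]\in D(K)\qquad(j\geq0).\]

\begin{lemma}\label{lem:Z}\leavevmode
\begin{enumerate}
\item The complex $Z_0$ is either zero or $\nabla(\chi)$ placed in degree zero.
\item All $\mu$-weights of the cohomology of $Z_j$ are at most $c$.
\end{enumerate}
\end{lemma}

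\begin{proof}
Let $\alpha$ be a simple root. If $\langle\mu,\alpha\rangle=0$, then $\langle\alpha^\vee,\chi\rangle=0$ because $\chi$ is a character of $P$. Otherwise apply (ii) to $\eta=\chi$ and the reflection in $\alpha$. This gives $\langle\alpha^\vee,\chi+\rho_K\rangle\langle\mu,\alpha\rangle\geq0$, that is, $\langle\alpha^\vee,\chi\rangle\geq-1$. Part (1) follows from Theorem \ref{thm:classical} (1).

For (2), compute $I$ as $R\ind_B^K$ and filter $\wedge^jV_{\leq0}\otimes\chi$ by characters $\eta$ of $B$. Choose $w$ with $w(\eta+\rho_K)$ dominant. By Theorem \ref{thm:classical} (2), each weight of $R^q\ind_B^K\eta$ is $\leq w(\eta+\rho_K)-\rho_K$. Since $\mu$ is dominant, (ii) shows that its pairing with $\mu$ is at most $c$.
\end{proof}

Fix $n$. A basis of $V_{\leq0}$ is a regular sequence in $\Sym V$, with quotient $\Sym N$. The degree $n$ part of its Koszul complex is therefore a resolution of the $P$-module $\Sym^nN$, with $\Sym^{n-j}V\otimes\wedge^jV_{\leq0}$ in degree $-j$ for $0\leq j\leq n$. Tensor it with $\chi$, and let $C_j$ be the result of applying $I$ to the subcomplex of terms of degree $\geq-j$. The tensor identity (\cite[I.4.8]{Ja}) gives distinguished triangles
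\begin{equation}\label{eq:triangle}
C_{j-1}\to C_j\to\Sym^{n-j}V\otimes Z_j\xrightarrow{+1}\qquad(0\leq j\leq n),
\end{equation}
where $C_{-1}=0$ and $C_n\simeq I(\Sym^nN\otimes\chi)$.

\begin{proposition}\label{prop:key}
We have $Z_n\in D_\nabla^{\leq-1}$ for all $n\geq1$.
\end{proposition}

\begin{proof}
We use induction on $n$. By Lemma \ref{lem:Z} (1) and the induction hypothesis, $Z_j\in D_\nabla^{\leq0}$ for $0\leq j<n$. By (i) and Lemma \ref{lem:aisle} (1), the same holds for $\Sym^{n-j}V\otimes Z_j$. Hence \eqref{eq:triangle} gives $C_{n-1}\in D_\nabla^{\leq0}$.

Let $\nu$ be dominant and $q\geq0$. We must show that $\Ext_K^q(\Delta(\nu),Z_n)=0$. If $\langle\mu,\nu\rangle>c$, this follows from Lemma \ref{lem:Z} (2) by applying Lemma \ref{lem:weights} (2) to the cohomology modules of $Z_n$.

Suppose that $\langle\mu,\nu\rangle\leq c$. The triangle \eqref{eq:triangle} for $j=n$ gives an exact sequence
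\[\Ext_K^q(\Delta(\nu),C_n)\to\Ext_K^q(\Delta(\nu),Z_n)\to\Ext_K^{q+1}(\Delta(\nu),C_{n-1}).\]
The right term vanishes because $q+1>0$. All $\mu$-weights of $\Sym^nN\otimes\chi$ are at least $c+n>\langle\mu,\nu\rangle$. Hence the left term vanishes by Lemma \ref{lem:weights} (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bundle}]
The complex $C_0=\Sym^nV\otimes Z_0$ lies in $D_\nabla^{\leq0}$. The cone $C'$ of $C_0\to C_n$ is an iterated extension of the complexes $\Sym^{n-j}V\otimes Z_j$ with $j\geq1$. It lies in $D_\nabla^{\leq-1}$ by Proposition \ref{prop:key} and Lemma \ref{lem:aisle} (1). Thus $C_n\in D_\nabla^{\leq0}$, and (1) follows from Lemma \ref{lem:aisle} (2).

It follows that $C_n$ is a module in degree zero, so (2) is a consequence of Theorem \ref{thm:classical} (3). Finally, $H^0(C')=0$ by Lemma \ref{lem:aisle} (2). Hence $H^0(C_0)\to H^0(C_n)$ is surjective, which is (3).
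\end{proof}

\section{Normal bundles of closed orbits}\label{sec:orbits}

In this section we verify the hypotheses of Theorem \ref{thm:bundle} for orbits of stable parabolic subgroups. Let $G$ be a connected reductive group over $F$, and $K$ a connected reductive subgroup, not necessarily symmetric. Let $\mu$ be a cocharacter of $K$. Put
\[Q=P_G(-\mu),\quad L=Z_G(\mu),\quad P=Q\cap K=P_K(-\mu),\quad\liep=\lieg/\liek.\]
The normal space of $K/P$ in $G/Q$ is $N=\lieg/(\liek+\lieq)=\liep/\liep_{\leq0}$. Choose a maximal torus $T$ of $K$ containing the image of $\mu$, and a maximal torus $H\supset T$ of $G$. Then $H\subset L$. Choose a positive system of $(K,T)$ for which $\mu$ is dominant.

\subsection{The weakly good range}

Take a positive system of $(G,H)$ containing the roots of $\lieg_{>0}$, and let $\rho$ be its half sum.

\begin{definition}\label{def:wg}
A character $\lambda$ of $P$ is \emph{weakly good} if it is the restriction of some $\tilde\lambda\in X^\ast(Q)\otimes\RR$ such that $\tilde\lambda+\rho$ is dominant. A finite-dimensional $P$-module is weakly good if all its composition factors are weakly good characters.
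\end{definition}

The pairs of a Borel subgroup of $Q$ and a maximal torus in it are conjugate under $Q$. Hence the definition depends only on $(G,K,Q)$, and the same $\tilde\lambda$ serves for every choice of positive system as above.

\begin{remark}\label{rem:wg}
A $P$-module is weakly good if and only if each of its $T$-weights is the restriction of some $\tilde\lambda$ as in Definition \ref{def:wg}. Indeed, the coroots of $L\cap K$ factor through the derived group of $L$, so they annihilate such weights. A simple $P$-module with such a highest weight is one-dimensional.
\end{remark}

\begin{proposition}\label{prop:estimate}
Let $\lambda$ be a weakly good character, and put $\chi=\lambda\otimes\det N$. Then
\[\langle\mu,w(\eta+\rho_K)\rangle\leq\langle\mu,\chi+\rho_K\rangle\]
for every $w\in W(K,T)$ and every $T$-weight $\eta$ of $\wedge^\bullet\liep_{\leq0}\otimes\chi$.
\end{proposition}

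\begin{proof}
Put $\gamma=w^{-1}\mu$. For a $T$-module $E$ let $\rho(E)$ be the half sum of its weights, and put
\[h(E)=\sum_\beta\max(\langle\gamma,\beta\rangle,0),\]
where $\beta$ runs over the weights with multiplicity. Then $h(E)$ is the largest $\gamma$-weight of $\wedge^\bullet E$. It is additive in $E$, and $h(E)-h(E^\vee)=2\langle\gamma,\rho(E)\rangle$.

The $T$-weights of $\lieg$ and of $\liek$ are symmetric about zero. Hence $\liep_{<0}\cong(\liep_{>0})^\vee$ as $T$-modules, and therefore
\[h(\liep_{\leq0})=\tfrac12h(\liep)+\tfrac12h(\liep_0)-\langle\gamma,\rho(\liep_{>0})\rangle.\]
Since $\chi=\lambda+2\rho(\liep_{>0})$, we obtain the first of the two inequalities
\begin{align*}
\langle\gamma,\eta\rangle&\leq\langle\gamma,\lambda+\rho(\liep_{>0})\rangle+\tfrac12h(\liep_0)+\tfrac12h(\liep),\\
\langle\gamma,\rho_K\rangle&\leq\langle\gamma,\rho(\liek_{>0})\rangle+\tfrac12h(\liek_0).
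\end{align*}
The second holds because $2\rho_K-2\rho(\liek_{>0})$ is a sum of distinct roots of $\liek_0$. Their sum is
\begin{equation}\label{eq:sum}
\langle\gamma,\eta+\rho_K\rangle\leq\langle\gamma,\lambda+\rho(\lieg_{>0})\rangle+\tfrac12h(\liel)+\tfrac12h(\liep).
\end{equation}

Choose a positive system of $(L,H)$ on which $\gamma$ is nonnegative, and add to it the roots of $\lieg_{>0}$. Use this positive system to define $\rho$. The first two terms on the right of \eqref{eq:sum} then add up to $\langle\gamma,\tilde\lambda+\rho\rangle$. The cocharacters $\gamma$ and $\mu$ of $H$ are conjugate under $G$, hence under $W(G,H)$. Both $\mu$ and $\tilde\lambda+\rho$ are dominant, so
\[\langle\gamma,\tilde\lambda+\rho\rangle\leq\langle\mu,\tilde\lambda+\rho\rangle=\langle\mu,\lambda+\rho(\lieg_{>0})\rangle.\]
The weights of $\liep$ are invariant under $W(K,T)$, so $\frac12h(\liep)=\langle\mu,\rho(\liep_{>0})\rangle$. The right side of \eqref{eq:sum} is thus at most
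\[\langle\mu,\lambda+\rho(\liek_{>0})+2\rho(\liep_{>0})\rangle=\langle\mu,\chi+\rho_K\rangle.\qedhere\]
\end{proof}

\subsection{Good filtrations on symmetric powers}

In type A the Lie algebra depends on the isogeny class, even in good characteristic. For this reason we allow a change of the zero weight space of $\liep$.

\begin{condition}\label{cond:G}
The pair $(G,K)$ satisfies \emph{(G)} if there are homomorphisms $\liep\xrightarrow{a}V'\xleftarrow{b}V$ of finite-dimensional $K$-modules such that:
\begin{enumerate}
\item[(i)] $b$ is surjective, and $a$ and $b$ are bijective on the weight spaces of all nonzero $T$-weights;
\item[(ii)] $\Sym^nV$ has a good filtration for every $n$.
\end{enumerate}
It satisfies \emph{(G$^+$)} if in addition $a$ can be chosen surjective.
\end{condition}

In characteristic zero every pair satisfies (G$^+$). In positive characteristic we use two known theorems.

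\begin{theorem}\label{thm:cited}\leavevmode
\begin{enumerate}
\item \emph{(\cite[4.3, 4.4]{AJ})} The modules $\Sym^n\liegl_m$ have good filtrations over $\GL_m$ and $\SL_m$. If $G$ is almost simple and simply connected and the characteristic is good, then the modules $\Sym^n\lieg^\vee$ have good filtrations.
\item \emph{(\cite{Bru}, \cite[final theorem]{vdK})} Let $G$ be semisimple and simply connected in odd characteristic, and let $\theta$ be an involution. Then a $G$-module with a good filtration has a good filtration over the connected reductive group $G^\theta$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:symmetric}
Let $K=(G^\theta)^0$ for an involution $\theta$. Assume that the characteristic is not $2$ and is good for $G$. Then \emph{(G)} holds. If the center of $G$ is smooth or $\rank K=\rank G$, then \emph{(G$^+$)} holds.
\end{proposition}

\begin{proof}
We may assume that the characteristic is positive. Let $\bar G$ be the adjoint group and $\tilde G$ its simply connected cover. The involution acts on both. Put $\bar K=(\bar G^\theta)^0$ and $\tilde K=\tilde G^\theta$.

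The maps $K\to\bar K\leftarrow\tilde K$ have central kernels. They are also surjective. Indeed, if $g$ lifts $\bar g\in\bar K(F)$, then $g$ and $\theta(g)$ commute, so $g\theta(g)$ is a $\theta$-fixed lift of $\bar g^2$; and squares are dense in $\bar K$. The modules $\nabla(\nu)$ are unchanged by inflation along a central quotient (\cite[I.6.11]{Ja}). For a $\bar K$-module, having a good filtration therefore means the same over $K$, $\bar K$ and $\tilde K$.

Write $\bar G=\prod_j\bar G_j$ with simple factors. Put $\hat\lieg_j=\liegl_m$ if $\bar G_j=\PGL_m$, and $\hat\lieg_j=\Lie\bar G_j$ otherwise. In the second case the characteristic is very good, so $\hat\lieg_j\cong\Lie\tilde G_j\cong(\Lie\tilde G_j)^\vee$. Let $\hat\lieg=\bigoplus_j\hat\lieg_j$. By Theorem \ref{thm:cited}, $\Sym^n\hat\lieg$ has a good filtration over $\tilde G$, and hence over $\tilde K$.

For $m\geq3$ the automorphism group of $\PGL_m$ is $\PGL_m\rtimes\ZZ/2\ZZ$. It acts on $\liegl_m$ by conjugation and by $z\mapsto-z^T$. All automorphisms of $\PGL_2$ are inner. It follows that the action of $\bar G$ on $\hat\lieg$ extends to its full automorphism group, compatibly with the surjection $\hat\lieg\to\bar\lieg$. In particular $\theta$ acts on $\hat\lieg$ as an involution commuting with $\bar K$.

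Let $\liep\to V'\leftarrow V$ be the $(-1)$-eigenspaces of $\theta$ in $\lieg\to\bar\lieg\leftarrow\hat\lieg$. Both maps are bijective on root spaces, which gives (i). The module $\Sym^nV$ is a direct summand of $\Sym^n\hat\lieg$, so (ii) follows from Theorem \ref{thm:classical} (3).

If the center is smooth, then $\lieg\to\bar\lieg$ is surjective. If the ranks agree, then $V'$ has no zero weight. In both cases $a$ is surjective.
\end{proof}

\subsection{Vanishing over a field}

For a $P$-module $M$, write $M^\#=\det N\otimes M$.

\begin{theorem}\label{thm:field}
Assume \emph{(G)}, and let $M$ be a weakly good $P$-module. Then for every $n\geq0$:
\begin{enumerate}
\item $R^q\ind_P^K(\Sym^nN\otimes M^\#)=0$ for $q>0$;
\item $\ind_P^K(\Sym^nN\otimes M^\#)$ has a good filtration;
\item under \emph{(G$^+$)}, the map $\Sym^n\lieg\otimes\ind_P^KM^\#\to\ind_P^K(\Sym^nN\otimes M^\#)$ is surjective.
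\end{enumerate}
\end{theorem}

\begin{proof}
The three assertions together are stable under extensions in $M$, by the long exact sequence and the five lemma. We may thus assume that $M$ is a character.

Take $a$ and $b$ as in Condition \ref{cond:G}. They induce $P$-isomorphisms
\[N=\liep/\liep_{\leq0}\cong V'/V'_{\leq0}\cong V/V_{\leq0}.\]
The modules $\wedge^\bullet V_{\leq0}$ and $\wedge^\bullet\liep_{\leq0}$ have the same set of $T$-weights. By Proposition \ref{prop:estimate}, Theorem \ref{thm:bundle} applies to $V$ and $\chi=M^\#$. This proves (1) and (2). The surjection in Theorem \ref{thm:bundle} (3) factors through $\Sym^nV'\otimes\ind_P^KM^\#$. Under (G$^+$), $\Sym^n\lieg$ surjects onto $\Sym^nV'$, and (3) follows.
\end{proof}

\section{Arithmetic models of cohomologically induced modules}\label{sec:models}

We now pass to families, in the generality of \cite[section 5.1]{HJ}. Let $S$ be any scheme and $G$ a reductive group scheme over $S$. Let $K$ be a smooth closed subgroup scheme with $K^0$ reductive and $\pi_0(K)$ finite \'etale. For $x\in\rtype(G,K)(S)$, consider
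\[Y=\Pp_{G,x}^{K\text{-st}}\overset{i}{\hookrightarrow}X=\Pp_{G,gt(x)}\xrightarrow{f}S.\]
We use the following facts from \cite[Theorem 4.1.7]{HJ}. Both schemes are smooth and projective over $S$, and $i$ is a closed immersion. \'Etale locally on $S$, the scheme $Y$ has a section $Q=P_G(-\mu)$ with $\mu$ a cocharacter of $K$, and then $Y=K/(Q\cap K)$.

Let $\Aa$, $\Mm$ and $A(\Mm)$ be as in section \ref{sec:introsetting}. A prime on a scheme, a morphism or a sheaf will indicate base change to $S'$.

\subsection{The filtration by normal degree}

Put $\Mm^\#=\det\Nn\otimes\Mm$ and $\Gg^n=\Sym^n\Nn\otimes\Mm^\#$. We recall \cite[Theorem 3.1, Corollary 3.2, Remark 3.3, Proposition 4.3]{Hfil}, which hold over any base. The sheaf $i_+\Mm$ has an exhaustive filtration by $K$-invariant quasi-coherent subsheaves
\[F_0i_+\Mm=i_\ast\Mm^\#,\qquad F_ni_+\Mm=F_n\Aa\cdot F_0i_+\Mm.\]
The action of $\Gr^n\Aa=\Sym^n\Theta_{X/S}$ on $F_0i_+\Mm$ induces an isomorphism
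\begin{equation}\label{eq:gr}
i_\ast\Gg^n\cong\Gr^ni_+\Mm.
\end{equation}
It is $K$-equivariant, since it is given by the action. Put $F_nA(\Mm)=f_\ast F_ni_+\Mm$.

The Lie algebra acts through a homomorphism $\lieg\to f_\ast F_1\Aa$, $z\mapsto\xi_z$ (\cite[Theorem 3.10.1]{HJ}). The symbol $\partial_z$ of $\xi_z$ is the vector field of the action on $X$. Under \eqref{eq:gr}, $z$ acts as multiplication by the normal component of $\partial_z$.

\begin{proposition}\label{prop:derived}
For every morphism $s:S'\to S$, the base change map
\[Ls^\ast Rf_\ast i_+\Mm\to Rf'_\ast i'_+\Mm'\]
is an isomorphism in $D(\OO_{S'})$. The same holds for each $F_ni_+\Mm$.
\end{proposition}

\begin{proof}
Direct image along a closed immersion commutes with arbitrary base change (\cite[Theorem 3.7.27]{HJ}). By \eqref{eq:gr} this identification respects the filtrations, and the sheaves in question are flat over $S$. We may assume that $S$ and $S'$ are affine. The alternating \v{C}ech complex of a finite affine covering of $X$ is then a bounded complex of flat modules. Its base change is the \v{C}ech complex on $X'$.
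\end{proof}

We call $\Mm$ \emph{weakly good at} a geometric point $\bar s:\Spec F\to S$ if its fiber at a point $Q\in Y_{\bar s}(F)$ is a weakly good module over $Q\cap K^0_{\bar s}$. This does not depend on $Q$, since $K(F)$ acts transitively. We call $\Mm$ weakly good if this holds at every geometric point.

\begin{lemma}\label{lem:open}
The locus in $S$ where $\Mm$ is weakly good is open and closed.
\end{lemma}

\begin{proof}
Work \'etale locally. We may then choose $Q=P_G(-\mu)\in Y(S)$ and split maximal tori $T\subset H$ of $K^0$ and $G$, with $\mu$ a cocharacter of $T$ (\cite[Proposition 4.1.11, Lemma 4.1.12]{HJ}). After shrinking $S$, the root data, the cocharacter $\mu$ and the map $X^\ast(H)\to X^\ast(T)$ are constant. So are the ranks of the $T$-weight spaces of the fiber of $\Mm$ at $Q$. By Remark \ref{rem:wg}, weak goodness depends only on these data.
\end{proof}

\subsection{Vanishing and arbitrary base change}

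\begin{theorem}\label{thm:main}
Assume that every geometric fiber of $(G,K^0)$ satisfies \emph{(G)}, and that $\Mm$ is weakly good. Let $n\geq0$.
\begin{enumerate}
\item We have $R^qf_\ast F_ni_+\Mm=0$ and $R^qf_\ast i_+\Mm=0$ for $q>0$.
\item The sheaf $\Gr^nA(\Mm)$ is isomorphic to $(f\circ i)_\ast\Gg^n$ and is locally free of finite rank. If $S$ is affine, $A(\Mm)$ is projective.
\item For every morphism $s:S'\to S$, the base change map $s^\ast A(\Mm)\to A(\Mm')$ is an isomorphism of filtered $(s^\ast\lieg,K\times_SS')$-modules.
\item If $S$ is affine and $K^0$ is split, $\Gr^nA(\Mm)$ has a good filtration over $K^0$.
\item If every geometric fiber satisfies \emph{(G$^+$)}, then $F_nA(\Mm)=F_nU(\lieg)\cdot F_0A(\Mm)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $S=\Spec k$. A geometric fiber $Y_{\bar s}$ is a finite disjoint union of varieties $K^0_{\bar s}/P$ as in section \ref{sec:orbits}. On each of them, $\Gg^n$ is the bundle associated with $\Sym^nN\otimes M^\#$ for a weakly good $P$-module $M$. Theorem \ref{thm:field} (1) gives $H^q(Y_{\bar s},\Gg^n_{\bar s})=0$ for $q>0$.

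The complex $R\Gamma(Y,\Gg^n)$ is perfect and commutes with arbitrary base change, because $Y$ is smooth and proper (\cite[Tag 0B91]{Stacks}). Its fibers are concentrated in degree zero. It is therefore a finitely generated projective module $\Gamma(Y,\Gg^n)$ in degree zero, with fibers $\Gamma(Y_{\bar s},\Gg^n_{\bar s})$.

Induction on $n$ with \eqref{eq:gr} now gives $H^q(X,F_ni_+\Mm)=0$ for $q>0$, and exact sequences
\[0\to F_{n-1}A(\Mm)\to F_nA(\Mm)\to\Gamma(Y,\Gg^n)\to0.\]
Cohomology on $X$ commutes with filtered colimits, which proves (1). The sequences split over $k$, so $A(\Mm)\cong\bigoplus_n\Gamma(Y,\Gg^n)$ as a $k$-module. This proves (2).

By (1) and (2), the derived functors on the left side of Proposition \ref{prop:derived} may be replaced with the underived ones. The resulting isomorphism is induced by an equivariant isomorphism of twisted $\D$-modules, so it respects both actions. This proves (3).

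The geometric fibers of $\Gamma(Y,\Gg^n)$ have good filtrations by Theorem \ref{thm:field} (2). Hence (4) follows from Lemma \ref{lem:ring}.

For (5), the action of $\lieg$ induces the multiplication map
\[\Sym^n\lieg\otimes_k\Gamma(Y,\Gg^0)\to\Gamma(Y,\Gg^n)=\Gr^nA(\Mm).\]
It is surjective on geometric fibers by Theorem \ref{thm:field} (3), hence surjective by Nakayama's lemma. Induction on $n$ finishes the proof.
\end{proof}

\subsection{Relation to cohomological induction}

We return to the symmetric setting of section \ref{sec:introsetting}. At a Cartan point, $\bar\lieq'$ acts on $M'$ through a character $\lambda$ (\cite[proof of Theorem 5.2.1]{HJ}). Let $\rho$ be as in Definition \ref{def:wg} for $Q=\bar Q'$. The weakly good range of \cite[Definition 0.49]{KV} is
\begin{equation}\label{eq:KV}
\operatorname{Re}\langle\alpha^\vee,\lambda+\rho\rangle\geq0\quad\text{for all roots $\alpha$ of $\lieg_\CC/\bar\lieq'$}.
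\end{equation}

\begin{corollary}\label{cor:forms}
Let $S$ be a connected $\ZZ[1/2]$-scheme whose residue characteristics are good for $G$. Let $s$ be a Cartan point, not necessarily flat. If \eqref{eq:KV} holds, then $\Mm$ is weakly good. Whenever $\Mm$ is weakly good, Theorem \ref{thm:main} \emph{(1)--(4)} hold, and
\[s^\ast A(\Mm)\cong\Ll_u(M').\]
Suppose moreover that $S=\Spec k$ with $k\subset\CC$ via $s$, and that the center of $G$ is smooth or $\rank K=\rank G$. Then $A(\Mm)$ is the $U(\lieg)$-submodule of $\Ll_u(M')$ generated by $\Gamma(Y,\det\Nn\otimes\Mm)$.
\end{corollary}

\begin{proof}
Regard $\lambda$ as an element of $X^\ast(\bar Q')\otimes\CC$. The connected group $\bar Q'\cap K^0_\CC$ acts on $M'$ through the restriction of $\lambda$, which is also the restriction of $\tilde\lambda=\operatorname{Re}\lambda$. Under \eqref{eq:KV}, $\tilde\lambda+\rho$ is dominant. So $\Mm$ is weakly good at $s$, and everywhere by Lemma \ref{lem:open}.

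Proposition \ref{prop:symmetric} allows us to apply Theorem \ref{thm:main}. Part (3) identifies $s^\ast A(\Mm)$ with the module constructed over $\CC$, which is $\Ll_u(M')$ by \cite[Corollary 5.2.17]{HJ}. The last assertion follows from (2) and (5).
\end{proof}

The complexification of $\Gamma(Y,\det\Nn\otimes\Mm)$ is the bottom layer of $\Ll_u(M')$. For $A_\lieq(\lambda)$ with $\lambda$ dominant, this is the sum of the minimal $K$-types. The corollary thus answers the third question of the introduction.

\begin{corollary}\label{cor:classical}
Let $\Ll$ be a $G$-equivariant line bundle on $X$ with dominant weight on each geometric fiber. Put $\Aa=\Ll\otimes\D_X\otimes\Ll^\vee$ and $\Mm=i^\ast\Ll$.
\begin{enumerate}
\item If the fibers of $G$ have no exceptional factor, Theorem \ref{thm:main} \emph{(1)--(4)} hold over every $\ZZ[1/2]$-scheme. This applies to the $\ZZ[1/2]$-forms of $A_\lieq(\lambda)$ with $\lambda$ dominant in \cite[Corollary 5.2.26]{HJ}.
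\item For the pairs attached to $\GL_n$ over a totally real or CM field in \cite[section 5.3]{HJ}, all of Theorem \ref{thm:main} holds over the rings used there. In the CM case $2$ need not be inverted.
\end{enumerate}
\end{corollary}

\begin{proof}
The weight of $\Ll$ serves as $\tilde\lambda$. Proposition \ref{prop:symmetric} gives (1), and also the totally real case of (2), where the center is a torus. In the CM case each geometric fiber of $(G,K)$ is isomorphic to a product of diagonal pairs $(\GL_n\times\GL_n,\GL_n)$. Then $\lieg/\liek$ is the adjoint representation of $K$, so (G$^+$) holds in every characteristic by Theorem \ref{thm:cited} (1).
\end{proof}

\subsection{Counterexamples}

Neither hypothesis of Theorem \ref{thm:intro} can be omitted.

\begin{example}\label{ex:torsion}
Let $k=\ZZ[1/2]$ and $G=\SL_2\times\SL_2$, with $K$ the diagonal. Then $Y$ is the diagonal of $X=\PP^1\times\PP^1$. Take $\Ll=\OO(a)\boxtimes\OO(b)$ and $\Mm=i^\ast\Ll$, so that $\Gg^n=\OO(a+b+2+2n)$. The module $\Mm$ is weakly good exactly when $a+b\geq-2$. For $a+b=-3$ we have $F_0A(\Mm)=0\neq A(\Mm)$, so generation fails.

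Let $a+b=-4$ and $e=a+2$. Put $\D_e=\OO(e)\otimes\D_{\PP^1}\otimes\OO(-e)$, and let $\omega$ be the canonical bundle of $\PP^1$. As a sheaf on the diagonal, $i_+\OO_Y$ is the bimodule $\D_{\PP^1}\otimes\omega^\vee$. Hence $i_+\Mm$ is $\omega\otimes\D_e$.

The group $H^1(\omega\otimes\D_e)$ is a quotient of $H^1(\omega)=k$, since $H^1(\Gg^n)=0$ for $n>0$. The connecting map $k=H^0(\Gg^1)\to H^1(\omega)$ is the Atiyah class of $\OO(e)$, which is $\pm e$. So the group is a quotient of $k/ek$. Over $k/ek$ the bundle $\OO(e)$ has a connection, so $\OO$ is a direct summand of the left $\OO$-module $\D_e$. Therefore $H^1$ over $k/ek$ equals $k/ek$. Top cohomology commutes with base change, and we conclude that
\[H^1(X,i_+\Mm)\cong k/ek.\]
For $e$ an odd prime $p$ this is $\FF_p$. By Proposition \ref{prop:derived}, $A(\Mm)$ then does not commute with reduction modulo $p$.
\end{example}

\begin{example}\label{ex:G2}
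Let $K$ be of type $G_2$ in characteristic $3$, embedded diagonally in $G=K\times K$. Let $Y=K/B$ and $X=Y\times Y$. Let $\Mm$ be the restriction of the line bundle of weight $(-\rho_K,-\rho_K)$, which is weakly good. Then $\Gg^n=\Sym^n\Theta_Y$. Since $H^1(Y,\OO_Y)=0$, Demazure's theorem on automorphisms of flag varieties (\cite{De}) gives
\[\Gr^1A(\Mm)=\Gamma(Y,\Theta_Y)=\liek.\]
This module has the character of $\nabla(\tilde\alpha)$, where $\tilde\alpha$ is the highest root. A good filtration would make the two isomorphic. But every nonzero submodule of $\nabla(\tilde\alpha)$ contains the weight $\tilde\alpha$, and the ideal of $\liek$ generated by the short roots does not. So Theorem \ref{thm:intro} (4) fails.
\end{example}

\section{Relative Lie algebra cohomology}\label{sec:cohomology}

In this section we compute the cohomology of the models. The argument does not use Theorem \ref{thm:main}, and no prime other than $2$ has to be inverted.

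\subsection{The Vogan--Zuckerman formula}

Let $S=\Spec k$ for a $\ZZ[1/2]$-algebra $k$, in the setting of section \ref{sec:introsetting}. Write $\lieg=\liek\oplus\liep$ for the eigenspace decomposition of $\theta$, and $A=A(\Mm)$. Assume that $Y(k)$ contains $Q=P_G(-\mu)$ for a cocharacter $\mu$ of $K$, and that each $\liep_j$ has constant rank. This can always be arranged \'etale locally. Put $L=Z_G(\mu)$ and $r=\rank\liep_{>0}$, so that $\liel\cap\liep=\liep_0$. Let $M$ be the fiber of $\Mm$ at $Q$.

For $z\in\lieq$ the vector field $\partial_z$ vanishes at $Q$. The image of $\xi_z$ in the fiber at $Q$ of the left $\OO_X$-module $F_1\Aa$ is thus a scalar $\lambda(z)\in k$. If $\Aa=\Ll\otimes\D_X\otimes\Ll^\vee$, then $\lambda$ is the differential of the character of $Q$ on the fiber of $\Ll$.

Let $V$ be a $(\lieg,K)$-module which is finitely generated and projective over $k$. Let $\lies\subset\liep$ be the Lie algebra of a central torus, possibly trivial, and assume that $\lies$ annihilates $A\otimes V$. Since $[\liep,\liep]\subset\liek$, the cohomology $H^\bullet(\lieg,\lies,K;A\otimes V)$ of \cite[section 5.4]{HJ} is that of the complex
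\[C^q=\Hom_K(\wedge^q(\liep/\lies),A\otimes V),\qquad d\varphi(z_0,\dots,z_q)=\sum_j(-1)^jz_j\varphi(z_0,\dots,\hat z_j,\dots,z_q).\]

\begin{theorem}\label{thm:VZ}
Assume that there is an integer $m$ such that $M=M_m$, $V=V_{\geq-m}$, and $\liep_0$ acts on $V_{-m}$ by $-\lambda$. Then every cochain takes values in $F_0A\otimes V$, the differential is zero, and
\[H^q(\lieg,\lies,K;A\otimes V)\cong\Hom_{L\cap K}\bigl(\wedge^{q-r}(\liep_0/\lies),M\otimes V_{-m}\bigr).\]
This isomorphism is natural in $k$.
\end{theorem}

The hypothesis holds for example if $\Mm=i^\ast\Ll$ is as in Corollary \ref{cor:classical}, $\Spec k$ is connected, and $V=\Gamma(X,\Ll)^\vee$. In that case $M\otimes V_{-m}$ is trivial of rank one.

\begin{corollary}
In Theorem \ref{thm:VZ}, suppose that $Q$ is a Borel subgroup and that $L\cap K$ acts trivially on $M\otimes V_{-m}$. Then
\[H^q(\lieg,\lies,K;A\otimes V)\cong\wedge^{q-r}(\liep_0/\lies)^\vee\otimes M\otimes V_{-m}.\]
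This module is finitely generated and projective, and its formation commutes with arbitrary base change.
\end{corollary}

\begin{proof}
The group $L$ is a torus, so it acts trivially on $\liep_0\subset\liel$.
\end{proof}

\subsection{Evaluation at the base point}

Let $\epsilon:F_0A=\Gamma(Y,\Mm^\#)\to M^\#$ be evaluation at $Q$.

\begin{lemma}\label{lem:epsilon}
Suppose that $\liep_{>0}$ and $\liek_{>0}$ are free over $k$. Then $\epsilon$ extends to a $k$-linear map $F_1A\to M^\#$ such that, for all $\phi\in F_0A$,
\[\epsilon(z\phi)=0\quad(z\in\liep_{>0}),\qquad\epsilon(z\phi)=\lambda(z)\epsilon(\phi)\quad(z\in\liep_0).\]
\end{lemma}

\begin{proof}
Choose bases $(u_j)$ of $\liep_{>0}$ and $(t_h)$ of $\liek_{>0}$. Let $\Omega\subset X$ be the orbit of $Q$ under the unipotent radical of $P_G(\mu)$. It is open and affine, and the $\partial_{u_j}$ and $\partial_{t_h}$ form a frame of $\Theta_{\Omega/S}$. The $\partial_{t_h}$ are tangent to $Y$, and their number is the relative dimension of $Y$. So the $\partial_{u_j}$ give a frame of $\Nn$ on $\Omega\cap Y$. By \eqref{eq:gr}, the $\xi_{t_h}$ preserve $\Phi=\Gamma(\Omega,F_0i_+\Mm)$, and
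\[\Gamma(\Omega,F_1i_+\Mm)=\Phi\oplus\bigoplus_j\xi_{u_j}\Phi.\]
Define $\epsilon$ to be evaluation at $Q$ on $\Phi$ and zero on the other summands. The first formula holds by construction.

Let $z\in\liep_0$. On $\Omega$ write
\[\xi_z=a_0+\sum_ja_j\xi_{u_j}+\sum_hb_h\xi_{t_h},\]
with functions satisfying $a_0(Q)=\lambda(z)$ and $a_j(Q)=b_h(Q)=0$. We have $a_j\xi_{u_j}\phi=\xi_{u_j}(a_j\phi)-\partial_{u_j}(a_j)\phi$, and hence
\[\epsilon(z\phi)=\Bigl(\lambda(z)-\sum_j\partial_{u_j}(a_j)(Q)\Bigr)\epsilon(\phi).\]
Since all the coefficients of $\partial_z$ vanish at $Q$, the scalar $\partial_{u_j}(a_j)(Q)$ is the coefficient of $\partial_{u_j}$ in $[\partial_{u_j},\partial_z]=\partial_{[u_j,z]}$ at $Q$. It is zero, because $[u_j,z]\in\liek_{>0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:VZ}]
Put $E=\wedge^q(\liep/\lies)\otimes V^\vee$, so that $C^q=\Hom_K(E,A)$. The module $M^\#\cong\det\liep_{>0}\otimes M$ has a single $\mu$-weight, say $c$. All $\mu$-weights of $E$ are at most $c$, and
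\[E_c=\det\liep_{>0}\otimes\wedge^{q-r}(\liep_0/\lies)\otimes(V_{-m})^\vee.\]
Since $Y=K/(Q\cap K)$, Frobenius reciprocity gives
\[\Hom_K(E,\Gamma(Y,\Gg^n))=\Hom_{Q\cap K}(E,\Sym^nN\otimes M^\#),\qquad N=\liep/\liep_{\leq0}.\]
For $n>0$ this vanishes, because the $\mu$-weights of the target exceed $c$. The module $E$ is finitely generated, and $\Gr^nA$ embeds in $\Gamma(Y,\Gg^n)$. Hence $C^q=\Hom_K(E,F_0A)$. The unipotent radical of $Q\cap K$ lowers $\mu$-weights, so it acts trivially on $M^\#$ and on $E/E_{<c}$. Therefore
\begin{equation}\label{eq:cochains}
C^q\cong\Hom_{L\cap K}(E_c,M^\#)\cong\Hom_{L\cap K}\bigl(\wedge^{q-r}(\liep_0/\lies),M\otimes V_{-m}\bigr).
\end{equation}
Explicitly, let $\pi:V\to V_{-m}$ be the projection. Then \eqref{eq:cochains} sends $\varphi$ to the restriction of $(\epsilon\otimes\pi)\circ\varphi$ to $\det\liep_{>0}\otimes\wedge^{q-r}(\liep_0/\lies)$. This is natural in $k$.

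It remains to show that $d\varphi=0$. This can be checked Zariski locally on $S$, so we may use Lemma \ref{lem:epsilon}. For $v\in V$ we have $\pi(zv)=0$ if $z\in\liep_{>0}$, and $\pi(zv)=-\lambda(z)\pi(v)$ if $z\in\liep_0$. With the lemma, this shows that $\epsilon\otimes\pi$ annihilates $z\cdot(F_0A\otimes V)$ for all $z\in\liep_{\geq0}$. By the formula for $d$, the map $(\epsilon\otimes\pi)\circ d\varphi$ vanishes on $\wedge^{q+1}(\liep_{\geq0}/\lies)$. Now \eqref{eq:cochains} in degree $q+1$ gives $d\varphi=0$.
\end{proof}

\appendix

\section{Elementary facts on good filtrations}\label{appendix}

\subsection{Over a field}

Let $K$ be a connected reductive group over $F$. We quote the following results from \cite{Ja}.

\begin{theorem}\label{thm:classical}\leavevmode
\begin{enumerate}
\item \emph{(Kempf; II.4.5, II.4.6, II.5.4)} If $\nu$ is dominant, then $R\ind_B^K\nu=\nabla(\nu)$. If $\langle\alpha^\vee,\nu\rangle=-1$ for a simple root $\alpha$, then $R\ind_B^K\nu=0$. For a parabolic subgroup $P\supset B$ and a $P$-module $E$, we have $R\ind_P^KE\simeq R\ind_B^KE$.
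\item \emph{(Andersen's strong linkage principle; II.6.13)} If $w(\eta+\rho_K)$ is dominant, then every weight of every $R^q\ind_B^K\eta$ is $\leq w(\eta+\rho_K)-\rho_K$.
\item \emph{(Donkin; II.4.16)} A finite-dimensional module has a good filtration if and only if it lies in $D_\nabla^{\leq0}$.
\item \emph{(Wang, Donkin, Mathieu; II.4.21)} Tensor products of modules with good filtrations have good filtrations.
\item \emph{(Donkin, Koppinen; II.4.20)} The regular representation $F[K]$ is an increasing union of finite-dimensional submodules with good filtrations.
\end{enumerate}
\end{theorem}

In characteristic zero, (2) is part of Bott's theorem.

\begin{lemma}\label{lem:aisle}
Let $C\in D_\nabla^{\leq d}$.
\begin{enumerate}
\item If $E$ has a good filtration, then $E\otimes C\in D_\nabla^{\leq d}$.
\item We have $H^q(C)=0$ for $q>d$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Ext_K^q(\Delta(\nu),E\otimes C)=\Ext_K^q(\Delta(\nu)\otimes E^\vee,C)$. The module $\Delta(\nu)\otimes E^\vee$ is filtered by Weyl modules, by the dual of Theorem \ref{thm:classical} (4). This proves (1).

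For any module $E$, the module $F[K]\otimes E$ is injective and its invariants are naturally $E$. Hence $H^q(C)=H^q(K,F[K]\otimes C)$. By Theorem \ref{thm:classical} (5), this is a filtered colimit of groups $\Ext_K^q(\Delta(0),E\otimes C)$ in which $E$ has a good filtration. They vanish for $q>d$ by (1).
\end{proof}

\begin{lemma}\label{lem:weights}
Let $\nu$ be a dominant weight and $\mu$ a dominant cocharacter. All modules below are finite-dimensional.
\begin{enumerate}
\item If all $\mu$-weights of a $B$-module $E$ exceed $\langle\mu,\nu\rangle$, then $\Ext_K^\bullet(\Delta(\nu),R\ind_B^KE)=0$.
\item If all $\mu$-weights of a $K$-module $E$ are less than $\langle\mu,\nu\rangle$, then $\Ext_K^\bullet(\Delta(\nu),E)=0$.
\item If a $K$-module $E$ has no weight $>\nu$, then $\Ext_K^1(E,\nabla(\nu))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be the unipotent radical of $B$, and $J$ the augmentation ideal of $F[U]$. For a $B$-module $E'$, the cohomology $H^\bullet(B,E')=H^\bullet(U,E')^T$ is computed by the normalized Hochschild complex $(E'\otimes J^{\otimes\bullet})^T$. The weights of $J$ are nonzero sums of positive roots. Hence $H^\bullet(B,E')=0$ if all $\mu$-weights of $E'$ are positive, and $H^1(B,E')=0$ if $E'$ has no weight $<0$.

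By Frobenius reciprocity, the groups in (1) and (3) are $H^\bullet(B,\Delta(\nu)^\vee\otimes E)$ and $H^1(B,E^\vee\otimes\nu)$. So they vanish. For (2), use the contravariant duality $E\mapsto{}^\tau E$, which preserves weights and exchanges $\Delta(\nu)$ with $\nabla(\nu)$ (\cite[II.2.12, II.2.13]{Ja}). It gives
\[\Ext_K^\bullet(\Delta(\nu),E)\cong\Ext_K^\bullet({}^\tau E,\nabla(\nu))\cong H^\bullet(B,({}^\tau E)^\vee\otimes\nu)=0.\qedhere\]
\end{proof}

\subsection{Over a ring}

\begin{lemma}\label{lem:ring}
Let $K$ be a split reductive group over a ring $k$, and $E$ a representation which is finitely generated and projective over $k$. If all geometric fibers of $E$ have good filtrations, then so does $E$.
\end{lemma}

\begin{proof}
We use induction on the number of weights. Let $\nu$ be maximal with $E[\nu]\neq0$. It is dominant, as one sees in a fiber where $E[\nu]$ is nonzero. The projection $E\to E[\nu]$ is $B$-linear, so it corresponds to a $K$-linear map
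\[\psi:E\to\nabla(\nu)_k\otimes_kE[\nu].\]
The module $\nabla(\nu)_k$ is free and commutes with base change (\cite[II.8.8]{Ja}), so $\psi$ commutes with base change.

Consider a good filtration of a geometric fiber of $E$. By Lemma \ref{lem:weights} (3), the copies of $\nabla(\nu)$ can be moved to the top, where they form a direct sum. The fiber of $\psi$ is the projection to this quotient. It is thus surjective, and its kernel has a good filtration. By Nakayama's lemma $\psi$ is surjective, so it splits over $k$. Its kernel satisfies the hypotheses of the lemma and has fewer weights.
\end{proof}

\end{document}
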